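\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Hodd}{\mathcal{H}_g^{\mathrm{odd}}}
\newcommand{\Ag}{\mathfrak{A}_g}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Wr}{Wr}

\begin{document}

\title{Alternating Catalan numbers via the Wronski map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without degeneration, of the formula of Farkas, Moschetti, Naranjo and Pirola for the number of odd covers of minimal degree of a general curve.
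\end{abstract}

\maketitle

\section{Introduction}

On a general complex curve of genus $2n$ the smallest degree of a pencil is $n+1$, and the number of pencils of that degree is the Catalan number $C_n=\frac{1}{n+1}\binom{2n}{n}$. This count, due to Castelnuovo, can be obtained in two classical ways. One can degenerate the curve, or one can keep it fixed and compute with Chern classes on its Jacobian, as in \cite[Chapter VII]{ACGH}. Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} found by the first method an analogue for covers with alternating monodromy. In this note we prove their theorem by the second.

Let $C$ be a smooth projective curve of genus $g\geq 3$. By an \emph{odd cover} we mean a map $f:C\to\bP^1$ of degree $2g+1$ with $3g$ branch points, the monodromy around each of them being a $3$-cycle. Its ramification divisor has the form $2D$, and $\cO_C(D)\otimes f^*\cO_{\bP^1}(-1)$ is a theta characteristic. Up to isomorphisms of source and target, odd covers are parametrized by a Hurwitz space $\Hodd$ of dimension $3g-3$, which was studied by Fried \cite{Fr} and by Magaard and V\"olklein \cite{MV}. The \emph{alternating Catalan number} $\Ag$ is the degree of the forgetful map $\varphi:\Hodd\to\cM_g$, that is, the number of points in its general fibre. The following two theorems are the main results of \cite{FMNP}.

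\begin{thm}\label{main}
For every $g\geq 3$ one has
$$\Ag=16^g\sum_{i=0}^g(-2)^i\binom{g}{i}C_{2g-i}.$$
\end{thm}

\begin{thm}\label{series}
If $\mathfrak A_0,\mathfrak A_1,\mathfrak A_2$ are defined by the same formula, then
$$\sum_{g\geq 0}\Ag w^{2g+1}=\frac{2w}{\sqrt{1+64w^2+16w\sqrt{1+16w^2}}+\sqrt{1+64w^2-16w\sqrt{1+16w^2}}}.$$
\end{thm}

Our argument also gives a refinement, which is not stated in \cite{FMNP}.

\begin{cor}\label{spin}
Each theta characteristic on a general curve of genus $g\geq 3$ is associated to exactly $\Ag/4^g$ odd covers.
\end{cor}

The idea is as follows. Line bundles of degree $2g+1$ are non-special, so the pencils of this degree form a Grassmann bundle $G$ over the Jacobian, of dimension $3g$. Taking ramification divisors defines the \emph{Wronski map} $\Wr:G\to C^{(6g)}$ to the symmetric product. Inside $C^{(6g)}$ lies the locus $\Delta$ of divisors $2D$, of codimension $3g$. In Section \ref{sec:transverse} we show that, for $C$ general, $\Wr$ meets $\Delta$ transversally and exactly in the odd covers. In Section \ref{sec:count} we compute the intersection number, and the formula of Theorem \ref{main} comes out term by term. Apart from standard facts on families of curves, the ingredients are Riemann's count of moduli, generic smoothness and the Chern classes of the Picard bundle. Theorem \ref{series} is deduced in Section \ref{sec:series} by partial fractions.

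The proof in \cite{FMNP} specializes $C$ to a rational curve with $g$ elliptic tails. It requires admissible covers, a transversality theorem for osculating Schubert cycles, and two separate counts on elliptic curves. Lian \cite{Li} treats arbitrary moving ramification. He also reduces to genus one, by limit linear series, and there he has to remove the excess loci where marked ramification points collide. None of these steps is needed here. In particular we leave the ramification points unordered, and no excess locus appears.

The closest precedent for our method is the work of Lian and Moschetti \cite[Section 3]{LM} on equivariant covers, which generalizes the count of hyperelliptic odd covers in \cite{MP}. After passing to a quotient of genus zero, they intersect a map of Wronskian type with a locus of polynomials having multiple roots. They exclude degenerate solutions by counting branch points, and obtain transversality from generic smoothness. We follow the same plan on a curve of genus $g$, with the symmetric product in place of their projective space. The description of odd covers by the condition that $df$ be a square comes from Artebani and Pirola \cite{AP}, and it is used on elliptic curves in \cite[Section 4]{FMNP}.

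\section{Preliminaries}

We work over $\bC$, and cohomology has rational coefficients.

\subsection{Branch points of covers of a general curve}\label{sub:riemann}

By Riemann's existence theorem, the covers of $\bP^1$ of given degree with $r\geq 3$ branch points form a variety of dimension $r-3$, once we divide by the automorphisms of $\bP^1$. If $r<3g$, then their sources cannot fill a dense subset of $\cM_g$. Moreover, a general curve of genus $g\geq 3$ has no non-trivial automorphisms. We may therefore fix a dense open set $U\subset\cM_g$ such that, for $[C]\in U$,
\begin{itemize}
\item[(a)] $\mathrm{Aut}(C)$ is trivial;
\item[(b)] every cover $C\to\bP^1$ of degree at most $2g+1$ has at least $3g$ branch points.
\end{itemize}

\subsection{Symmetric products as projective bundles}\label{sub:sym}

Let $F$ be a vector bundle of rank $r$ on a smooth projective variety, let $p$ be the projection from the bundle $\bP(F)$ of lines in $F$, and put $\xi=c_1(\cO(1))$. Then
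\begin{equation}\label{segre}
p_*\xi^{\,r-1+k}=s_k(F),
\end{equation}
where $s(F)=c(F)^{-1}$ is the Segre class and $s_k=0$ for $k<0$, see \cite[Chapter 3]{Fu}. \emph{A class $\alpha$ on $\bP(F)$ is determined by the classes $p_*(\xi^j\alpha)$ with $j\geq 0$.} Indeed, if we write $\alpha=\sum_{i<r}\xi^i\,p^*\alpha_i$, then $j=0,1,\dots,r-1$ successively give $\alpha_{r-1},\alpha_{r-2},\dots,\alpha_0$.

Fix a point $Q\in C$. We denote by $\theta$ the class of the theta divisor on each $\Pic^n(C)$, and also its pull-backs to bundles over $\Pic^n(C)$. Set $\theta_k:=\theta^k/k!$ for $k\geq 0$ and $\theta_k:=0$ for $k<0$. Thus
$$\theta_a\theta_b=\binom{a+b}{a}\theta_{a+b}\qquad\mbox{and}\qquad\int_{\Pic^n(C)}\theta_g=1.$$
For $n\geq 2g-1$, let $\cL$ be the Poincar\'e bundle on $C\times\Pic^n(C)$ that is trivial along $\{Q\}\times\Pic^n(C)$. Its direct image $E_n$ on $\Pic^n(C)$ is the \emph{Picard bundle}, of rank $n-g+1$. We use the following classical facts \cite[Chapter VII]{ACGH}. The Abel--Jacobi map $u:C^{(n)}\to\Pic^n(C)$ identifies $C^{(n)}$ with $\bP(E_n)$, the class $x:=c_1(\cO(1))$ is that of the divisor $Q+C^{(n-1)}$, and $c(E_n)=e^{-\theta}$. By \eqref{segre},
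\begin{equation}\label{poincare}
u_*x^{\,n-g+k}=\theta_k.
\end{equation}

A map $m:L\mapsto N\otimes L^{2}$ between two components of $\Pic(C)$, with $N$ fixed, is multiplication by $2$ up to translation. It has degree $4^g$ and acts on $H^1$ by the scalar $2$. Hence
\begin{equation}\label{double}
m^*\theta=4\theta\qquad\mbox{and}\qquad m_*\theta_k=4^{g-k}\theta_k.
\end{equation}

\subsection{The Wronski map}

Put $E:=E_{2g+1}$, a bundle of rank $g+2$. The pencils $(L,V)$ of degree $2g+1$ on $C$, base points allowed, are the points of the Grassmann bundle
$$\pi:G:=G(2,E)\longrightarrow\Pic^{2g+1}(C),$$
which is smooth of dimension $3g$. Let $S$ be its tautological subbundle and $\sigma:=c_1(S^\vee)$.

For a basis $v_0,v_1$ of $V$, the Wronskian $v_0\,dv_1-v_1\,dv_0$ is a non-zero section of $\omega_C\otimes L^2$, a line bundle of degree $6g$. Its divisor is
\begin{equation}\label{wrdiv}
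\Wr(L,V)=2B+R_f,
\end{equation}
where $B$ is the base divisor of the pencil and $R_f$ is the ramification divisor of the induced map $f:C\to\bP^1$. As the pencil varies, the Wronskians form a section of $\omega_C\otimes\cL^2\otimes\det S^\vee$ on $C\times G$, and so define a morphism $\Wr:G\to C^{(6g)}$. Restricting this section to $\{Q\}\times G$ gives the first of the formulas
\begin{equation}\label{pullback}
\Wr^*x=\sigma,\qquad \Wr^*\theta=4\theta.
\end{equation}
The second follows from \eqref{double}, because $\Wr$ lies over the map $L\mapsto\omega_C\otimes L^2$.

\section{Odd covers as a transverse intersection}\label{sec:transverse}

Let $\Delta\subset C^{(6g)}$ be the image of the injective morphism
$$\delta:C^{(3g)}\longrightarrow C^{(6g)},\qquad \delta(D):=2D.$$

\begin{thm}\label{transverse}
For a general curve $C$ of genus $g\geq 3$, the points of $\Wr^{-1}(\Delta)$ correspond bijectively to those of $\varphi^{-1}([C])$. They map to smooth points of $\Delta$, and $\Wr$ is transverse to $\Delta$ at each of them.
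\end{thm}

Since $\dim G=3g$ equals the codimension of $\Delta$, it follows that
\begin{equation}\label{number}
\Ag=\int_G\Wr^*[\Delta].
\end{equation}

\begin{proof}[Proof of Theorem \ref{transverse}]
Let $[C]\in U$ and suppose that $\Wr(L,V)=2D$. By \eqref{wrdiv} we have $R_f=2(D-B)$, so $f$ has at most $3g-\deg B$ ramification points. By property (b) of Subsection \ref{sub:riemann} it has at least $3g$ branch points. Therefore $B=0$, and $D=P_1+\dots+P_{3g}$ consists of distinct points with distinct images. This says that $f$ is an odd cover. Conversely, the pencil of an odd cover lies in $\Wr^{-1}(\Delta)$. By property (a), two odd covers with source $C$ are isomorphic exactly when they have the same pencil. This proves the first assertion.

To prove the others, we let the curve vary. Let $M$ be the smooth variety of pointed curves $(C,Q)$ with $[C]\in U$, and let $\cC\to M$ be the universal curve. Our constructions work in families (see \cite[Chapter XXI]{ACG}), and give a morphism over $M$
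$$\Wr:\cG\longrightarrow\cC^{(6g)}.$$
Here $\cG$ is a Grassmann bundle over the relative Picard variety, so it is smooth, of dimension $\dim M+3g$. Let $\cZ\subset\cG$ be the scheme-theoretic preimage of the locus of divisors of the form $2D$. We claim that \emph{$\cZ$ is smooth of codimension $3g$.}

Fix a point of $\cZ$. As we have seen, it is an odd cover $f:C\to\bP^1$, with $R_f=2(P_1+\dots+P_{3g})$. A point of $\cC^{(6g)}$ close to $R_f$ is a sum $\sum_i(p_i+q_i)$ with $p_i,q_i$ close to $P_i$. If $z_i$ is a fibre coordinate on $\cC$ near $P_i$, then the functions
$$z_i(p_i)+z_i(q_i)\qquad\mbox{and}\qquad \varepsilon_i:=\bigl(z_i(p_i)-z_i(q_i)\bigr)^2$$
are fibre coordinates on $\cC^{(6g)}$. The divisors of the form $2D$ are cut out by $\varepsilon_1=\dots=\varepsilon_{3g}=0$. In particular $\Delta$ is smooth at $R_f$. Another choice of $z_i$ multiplies $\varepsilon_i$ by a unit. We must show that the functions $\varepsilon_i\circ\Wr$ have independent differentials at $f$.

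For this we unfold each triple point by cutting and pasting. Choose coordinates in which $f$ is given by $t=z^3$ on disjoint discs $\{|z^3|<2\}$ centred at the points $P_i$. Given a small $a=(a_1,\dots,a_{3g})\in\bC^{3g}$, remove the smaller disc $\{|z^3|\leq 1\}$ around $P_i$ and glue in the disc
$$\bigl\{\zeta\in\bC:|\zeta^3+a_i\zeta|<2\bigr\},\qquad\mbox{mapped to $\bP^1$ by } t=\zeta^3+a_i\zeta.$$
The gluing takes place over the annulus $1<|t|<2$, where $z=\zeta\,(1+a_i\zeta^{-2})^{1/3}$ is an isomorphism between the two unramified triple covers. We obtain a holomorphic family of covers $f_a:C_a\to\bP^1$ of degree $2g+1$ with $f_0=f$. After extending $Q$ to a local section, this gives a map of germs $(\bC^{3g},0)\to(\cG,f)$. In the $i$th disc the ramification divisor of $f_a$ has the equation $3\zeta^2+a_i=0$, so
$$\varepsilon_i\bigl(\Wr(f_a)\bigr)=-\tfrac43\,a_i\cdot(\mbox{unit}).$$
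These $3g$ functions of $a$ have independent differentials at $a=0$, and the claim follows.

Thus $\cZ$ is smooth of pure dimension $\dim M$, or empty. By generic smoothness \cite[Corollary III.10.7]{Ha}, the general fibre of $\cZ\to M$ is finite and reduced. This fibre is the subscheme of the $3g$-dimensional manifold $G$ locally defined by the $3g$ equations $\varepsilon_i\circ\Wr=0$. Hence $\Wr$ is transverse to $\Delta$.
\end{proof}

\section{Counting odd covers on the Jacobian}\label{sec:count}

We evaluate \eqref{number} by means of two calculations, both valid on any smooth curve of genus $g$.

\subsection{The class of $\Delta$}

The next formula is a special case of the classical formula for the diagonals of a symmetric product, see \cite[Chapter VIII, \S5]{ACGH}. We verify it directly.

\begin{prop}\label{diagonal}
In the cohomology of $C^{(6g)}$ one has
$$[\Delta]=16^g\sum_{i=0}^g\bigl(-\tfrac12\bigr)^i\,\theta_i\,x^{3g-i}.$$
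\end{prop}

\begin{proof}
By Subsection \ref{sub:sym}, it suffices to multiply both sides by $x^{2g+k}$, for each $k\geq -2g$, and compare the images under $u_*$. We have $[\Delta]=\delta_*1$ and $\delta^*x=2x$, and also $u\circ\delta=m\circ u$ with $m(L)=L^2$. So \eqref{poincare} for $n=3g$, together with \eqref{double}, gives
$$u_*\bigl(x^{2g+k}[\Delta]\bigr)=m_*u_*(2x)^{2g+k}=2^{2g+k}\,4^{g-k}\,\theta_k=16^g\,2^{-k}\,\theta_k.$$
For the right hand side, \eqref{poincare} for $n=6g$ gives
$$16^g\sum_{i=0}^g\bigl(-\tfrac12\bigr)^i\theta_i\,\theta_{k-i}=16^g\bigl(1-\tfrac12\bigr)^k\theta_k,$$
which is the same class.
\end{proof}

\subsection{Catalan numbers on the variety of pencils}

For $k=0$, the following is the familiar statement that the Grassmannian $G(2,g+2)$ has degree $C_g$.

\begin{prop}\label{catalan}
For $k\geq 0$ one has $\pi_*\sigma^{2g+k}=C_{g+k}\,\theta_k$.
\end{prop}

\begin{proof}
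Let $\rho:\bF\to\Pic^{2g+1}(C)$ be the bundle of flags $\Lambda\subset V\subset H^0(C,L)$ with $\dim\Lambda=1$ and $\dim V=2$. On $\bF$ we have the classes $x=c_1(\Lambda^\vee)$ and $y=c_1((V/\Lambda)^\vee)$, whose sum is the pull-back of $\sigma$. The map $\bF=\bP(S)\to G$ pushes $x$ forward to $1$, so
$$\pi_*\sigma^{2g+k}=\rho_*\bigl(x(x+y)^{2g+k}\bigr).$$
On the other hand, $\bF$ is the projective bundle of $E/\Lambda$ over $\bP(E)=C^{(2g+1)}$, with $c_1(\cO(1))=y$. The bundle $E/\Lambda$ has rank $g+1$ and Segre class $(1-x)e^{\theta}$. By \eqref{segre}, the class $y^b$ pushes forward to $\theta_{b-g}-x\,\theta_{b-g-1}$ on $C^{(2g+1)}$. Applying \eqref{poincare}, we find for $a+b=2g+k$ that
\begin{align*}
\rho_*\bigl(x^{a+1}y^b\bigr)&=\theta_{a-g}\,\theta_{b-g}-\theta_{a-g+1}\,\theta_{b-g-1}\\
&=\left[\binom{k}{g+k-a}-\binom{k}{g+k-1-a}\right]\theta_k.
\end{align*}
Multiply by $\binom{2g+k}{a}$ and sum over $a$. Vandermonde's identity yields
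$$\pi_*\sigma^{2g+k}=\left[\binom{2g+2k}{g+k}-\binom{2g+2k}{g+k-1}\right]\theta_k=C_{g+k}\,\theta_k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{number}, Proposition \ref{diagonal} and \eqref{pullback},
$$\Ag=16^g\sum_{i=0}^g(-2)^i\int_G\theta_i\,\sigma^{3g-i}.$$
By Proposition \ref{catalan} with $k=g-i$,
$$\int_G\theta_i\,\sigma^{3g-i}=C_{2g-i}\int_{\Pic^{2g+1}(C)}\theta_i\,\theta_{g-i}=\binom{g}{i}C_{2g-i}.\qedhere$$
\end{proof}

\subsection{Odd covers with a given theta characteristic}

\begin{proof}[Proof of Corollary \ref{spin}]
Let $Y$ be the variety of pairs $(R,L)$ with $L\in\Pic^{2g+1}(C)$ and $R\in|\omega_C\otimes L^2|$. It is a projective bundle over $\Pic^{2g+1}(C)$ and an \'etale cover of $C^{(6g)}$, and the pull-back of $x$ is its class $c_1(\cO(1))$. The Wronski map lifts to $Y$. The preimage of $\Delta$ in $Y$ is the disjoint union, over the $4^g$ theta characteristics $\vartheta$, of the subvarieties
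$$\Delta_\vartheta:=\bigl\{\bigl(2D,\ \cO_C(D)\otimes\vartheta^{-1}\bigr):D\in C^{(3g)}\bigr\}.$$
By Theorem \ref{transverse}, the lifted map meets $\Delta_\vartheta$ transversally, in the odd covers associated to $\vartheta$. By \eqref{poincare}, the class $x^{2g+k}[\Delta_\vartheta]$ pushes forward to $2^{2g+k}\theta_k$ on $\Pic^{2g+1}(C)$, for every $k\geq-2g$. Hence $[\Delta_\vartheta]$ does not depend on $\vartheta$, and neither does the number of intersection points.
\end{proof}

There are $2^{g-1}(2^g+1)$ even and $2^{g-1}(2^g-1)$ odd theta characteristics. The even and the odd part of $\Hodd$ therefore have degrees $\frac12(1+2^{-g})\Ag$ and $\frac12(1-2^{-g})\Ag$ over $\cM_g$. For instance $\mathfrak A_3=32768$, and each of the $64$ theta characteristics on a general plane quartic accounts for $512$ odd covers.

\section{The generating series}\label{sec:series}

\begin{proof}[Proof of Theorem \ref{series}]
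Let $\lambda:\bQ[t]\to\bQ$ be the linear form with $\lambda(t^n)=C_n$, applied coefficient by coefficient to power series in $w$. Theorem \ref{main} says that $\Ag=\lambda\bigl((16t(t-2))^g\bigr)$. Now
$$1-16w^2t(t-2)=(1-\alpha t)(1-\beta t),\qquad\mbox{where}\quad \alpha,\beta=-16w^2\pm4w\sqrt{1+16w^2}.$$
Using partial fractions and the Catalan series $\sum_{n\geq0}C_nz^{n+1}=\frac12\bigl(1-\sqrt{1-4z}\bigr)$, we obtain
\begin{align*}
\sum_{g\geq0}\Ag w^{2g}&=\frac{1}{\alpha-\beta}\,\lambda\Bigl(\frac{\alpha}{1-\alpha t}-\frac{\beta}{1-\beta t}\Bigr)\\
&=\frac{\sqrt{1-4\beta}-\sqrt{1-4\alpha}}{2(\alpha-\beta)}=\frac{2}{\sqrt{1-4\alpha}+\sqrt{1-4\beta}}.
\end{align*}
Substituting the values of $\alpha$ and $\beta$ and multiplying by $w$ gives the result.
\end{proof}

\end{document}
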